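\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}[1]{\mathbf{1}\{#1\}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Minimum-weight paths in an arbitrary graph:\\ logarithmic length or hubs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of edges of minimum-weight paths in an arbitrary connected $n$-vertex graph with independent exponential edge weights of arbitrary means, and with more general weights. We show that for every $\delta>0$ there is a deterministic set of at most $n^\delta$ vertices such that a typical minimum-weight path either meets this set or has at least $c(\delta)\log n$ edges. It has long been predicted that random weights make optimal paths logarithmically long even when graph distances are much smaller. Our result proves this lower bound for every graph without hubs. On every vertex-transitive graph with exponential weights, the expected number of vertices at depth $k\le\log n$ in a shortest path tree exceeds that for the complete graph by a factor of at most $C^k$.
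\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected undirected graph on $n\ge3$ vertices, with independent positive edge weights $\{X_e:e\in E\}$, where $X_e$ has a density $f_e$. For a path $Q$, let $|Q|$ be its number of edges and let
\[
w(Q)=\sum_{e\in E(Q)}X_e .
\]
Almost surely any two vertices $u,v$ are joined by a unique minimum-weight path $P_{uv}$, and we set $W_{uv}=w(P_{uv})$. The path $P_{uu}$ consists of the single vertex $u$. A path is \emph{minimal} if it has minimum weight among the paths with the same ends. We write $U,U'$ for uniformly random vertices, independent of each other and of the weights. The quantity $|P_{UU'}|$ is known as the \emph{hopcount}.

On the complete graph $K_n$ with i.i.d.\ exponential weights, the lengths of these paths are well understood. The shortest path tree $\bigcup_vP_{uv}$ is a random recursive tree, and in probability
\[
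\frac{|P_{UU'}|}{\log n}\to1,\qquad
\frac{\max_v|P_{uv}|}{\log n}\to e,\qquad
\frac{\max_{u,v}|P_{uv}|}{\log n}\to\alpha^\star\approx3.5911 .
\]
For the first two limits see Devroye \cite{dev}, Pittel \cite{pit} and Janson \cite{jan}. The third is due to Addario-Berry, Broutin and Lugosi \cite{abl}. So although $K_n$ has diameter one, its minimum-weight paths have logarithmically many edges.

This effect is believed to be very general. Following simulations of Braunstein et al.\ \cite{bra}, Bhamidi \cite{bha} and Bhamidi, van der Hofstad and Hooghiemstra \cite{bhh1} set out to show that weak disorder produces a hopcount of order $\log n$ even in graphs whose distances are far smaller; see also the discussion in \cite{bh}. The prediction has been confirmed, with central limit theorems, for $K_n$ with powers of exponential weights \cite{bh}, for configuration models \cite{bhh1,bhh4}, and for inhomogeneous random graphs \cite{kk}. Recently Dey and Kim \cite{dk} proved it for deterministic regular graphs and kernels whose random walk has a spectral gap and spreads over order $n$ vertices in a bounded number of steps. These results rest on approximating the graph by a branching process. For general graphs, upper bounds on the height of the shortest path tree are given in \cite{ddf}.

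The prediction also has exceptions. It fails on a star. It fails on the configuration model with infinite mean degrees, where the hopcount is tight \cite{bhh2} because the graph resembles a union of a few stars. In both cases a few vertices, which we call \emph{hubs}, carry almost all of the minimum-weight paths. We show that on every graph this is the only way for the hopcount to be sublogarithmic.

We make no assumption on $G$. For the weights we assume that there are constants $\theta,K\ge1$ such that, for every edge $e$,
\begin{align}
f_e(x')&\le K(x'/x)^{\theta-1}f_e(x)&&\text{for all }0<x\le x',\tag{A}\label{A}\\
\p{X_e>Kx}&\le\p{X_e>x}^2&&\text{for all }x>0.\tag{B}\label{B}
\end{align}
Neither condition is affected if each weight is multiplied by its own positive constant. Exponential weights with arbitrary means, and uniform weights on arbitrary intervals $(0,a_e)$, satisfy both with $\theta=1$ and $K=2$. Gamma weights of a fixed shape, and any fixed positive power of exponential or uniform weights, satisfy them with suitable $\theta$ and $K$. The letters $C,C_1,C_2,\dots$ denote constants, at least $1$, which depend only on $\theta$ and $K$. For integers $1\le k\le\log n$ put
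\[
\Lambda_k=\Bigl(\frac{\log n}{k}\Bigr)^{\theta}.
\]

\begin{thm}\label{thm:main}
For every $\delta\in(0,1)$ there is $c=c(\delta,\theta,K)>0$ with the following property. For any $G$ and any weights satisfying \eqref{A} and \eqref{B}, there is a deterministic set $H\subseteq V$ with $|H|\le n^{\delta}$ such that, for every vertex $u$,
\[
\p{|P_{uU}|\le c\log n,\ P_{uU}\text{ avoids }H}\le n^{-\delta/2}.
\]
More precisely, for every $1\le k\le\log n$ and $\eta>0$ there is a deterministic set $H$ with
\[
|H|\le\frac{(C\Lambda_k)^{4k}}{\eta}
\qquad\text{and}\qquad
\max_{u\in V}\,\p{|P_{uU}|\le k,\ P_{uU}\text{ avoids }H}\le\eta .
\]
\end{thm}

Let $\beta=\max_x\p{x\in P_{UU'}}$ be the largest expected load on a vertex. The path $P_{UU'}$ meets $H$ with probability at most $\beta|H|$. Taking $\eta=(C\Lambda_k)^{2k}\sqrt\beta$ therefore gives the following.

\begin{cor}\label{cor:load}
For $1\le k\le\log n$ we have $\p{|P_{UU'}|\le k}\le2(C\Lambda_k)^{2k}\sqrt\beta$. In particular, for every $a>0$ there is $c=c(a,\theta,K)>0$ such that, along any sequence of graphs with $n\to\infty$ and $\beta\le n^{-a}$, the hopcount is at least $c\log n$ with probability tending to one.
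\end{cor}

For symmetric graphs we obtain the whole lower tail. There is no restriction on the degree, the diameter or the expansion of the graph.

\begin{thm}\label{thm:trans}
Assume \eqref{A} and \eqref{B}, and suppose that the law of the weights is invariant under a vertex-transitive group of automorphisms of $G$. Then for every vertex $u$ and every $1\le k\le\log n$,
\[
\E\,\#\{v:|P_{uv}|\le k\}\le(C\Lambda_k)^k .
\]
Consequently $\p{|P_{uU}|\le c\log n}\le n^{-1/2}$ for some $c=c(\theta,K)>0$.
\end{thm}

For exponential weights the complete graph attains this bound, up to the value of $C$ (see Section~\ref{sec:concl}). Both theorems are derived from a structural property of minimal paths with few edges.

\begin{thm}\label{thm:labels}
Assume \eqref{A}, and let $1\le k\le\log n$. There are sets $L(u)\subseteq V$, $u\in V$, depending on the weights, such that almost surely every path $P_{uv}$ with at most $k$ edges contains a vertex of $L(u)\cap L(v)$, and such that
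\[
\E\,\#\{x\in L(u):|P_{ux}|=i\}\le C_1^k\Lambda_k^i\quad(0\le i\le k),
\qquad
\E|L(u)|\le(C\Lambda_k)^k
\]
for every $u$.
\end{thm}

Such families of sets are called $2$-hop covers or hub labellings \cite{chkz}. They encode the distances, since $W_{uv}=\min\{W_{ux}+W_{xv}:x\in L(u)\cap L(v)\}$ whenever $|P_{uv}|\le k$. Thus if the longest minimum-weight path has $o(\log n)$ edges with high probability, then with high probability the entire metric is determined by $n^{o(1)}$ distances per vertex on average. For worst-case weights the labels may need linear size already when $k=1$, and hub labels covering all pairs may need size $n^{1-o(1)}$ even in sparse graphs \cite{kuv}.

We briefly describe the method. A count of all light paths, as used on $K_n$, requires a good upper bound on the distances $W_{uv}$, and no such bound is available in general. We argue instead as follows. If the weights along a minimal path are multiplied by a small factor, then the path attracts the minimal paths leading to many other vertices. Few paths starting at a given vertex can all be this attractive. But if the path has few edges, then the change of weights has a small cost in probability, so there were few such paths to begin with. The main difficulty is to carry this out simultaneously on all scales of weight, which is done in Sections~\ref{sec:cut} and~\ref{sec:labels}. In Section~\ref{sec:random} we pass from the random sets $L(u)$ to a deterministic set of hubs.

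The proofs are self-contained, but two devices are borrowed. The averaging over a radius in Lemma~\ref{lem:mass}, and the telescoping product that follows it, come from the theory of random metric partitions \cite{ckr,frt}, in the form given by Mendel and Naor \cite{mn}. The moment bound in Lemma~\ref{lem:moment} is a version of the tree-graph inequality of Aizenman and Newman \cite{an}.

\section{Two useful lemmas and the cutting of a path}\label{sec:cut}

In this section and the next, fix an integer $1\le k\le\log n$ and put
\[
\eps=\frac{k}{80\log n}\le\frac1{80}.
\]
The present section is deterministic. We fix positive weights for which all minimal paths are unique.

Let $I=(x_0,\dots,x_m)$ be a minimal path with $m\ge1$. Write $s=w(I)$ and $t_i=W_{x_0x_i}$. For a vertex $y$ and for $r\ge0$, let
\[
d_I(y)=\min_{0\le i\le m}W_{x_iy},\qquad N_I(r)=\#\{y:d_I(y)\le r\},
\]
so that $1\le N_I(r)\le n$. A pair $(y,z)$, consisting of a vertex and a real number, is \emph{admissible} for $I$ if
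\[
z\ge\eps\qquad\text{and}\qquad r_I(y,z):=d_I(y)+zs\in[s/5,s/4].
\]
In particular $z\le1/4$. Given such a pair, let
\begin{equation}\label{eq:exit}
\begin{aligned}
a&=\text{the smallest $i$ minimizing }\ zt_i+W_{x_iy},\\
a'&=\text{the largest $i$ minimizing }\ z(s-t_i)+W_{x_iy}.
\end{aligned}
\end{equation}
If the weights along $I$ were multiplied by $z$, then optimal routes to $y$ from the two ends of $I$ would leave $I$ at $x_a$ and at $x_{a'}$. One of these routes follows $I$ for a long way.

\begin{lem}\label{lem:exit}
For an admissible pair, both minima in \eqref{eq:exit} are at most $r_I(y,z)$, and
\[
\max\{t_a,\ s-t_{a'}\}\ge s/4 .
\]
\end{lem}

\begin{proof}
Write $d=d_I(y)$ and choose $b$ with $W_{x_by}=d$. Comparing $a$ and $a'$ with $b$ gives the first claim, and also
\[
W_{x_ay}\le d+z(t_b-t_a),\qquad W_{x_{a'}y}\le d+z(t_{a'}-t_b).
\]
Both left-hand sides are at least $d$, so $a\le b\le a'$. Since $I$ is minimal,
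\[
t_{a'}-t_a=W_{x_ax_{a'}}\le W_{x_ay}+W_{x_{a'}y}\le2d+zs\le2r_I(y,z)\le s/2 .
\]
Hence $t_a+(s-t_{a'})\ge s/2$.
\end{proof}

A \emph{cut} of $I$ is specified by an end of $I$ and a number $h\ge1$, and consists in removing $h$ edges from that end. Each admissible pair \emph{selects} a cut. If $t_a\ge s/4$, it selects the cut which leaves $(x_a,\dots,x_m)$. Otherwise it selects the cut which leaves $(x_0,\dots,x_{a'})$. By Lemma~\ref{lem:exit}, what is left has weight at most $3s/4$.

Define a measure on sets $A$ of admissible pairs by
\begin{equation}\label{eq:mu}
\mu_I(A)=20\sum_{y\in V}\int\frac{\I{(y,z)\in A}}{N_I(r_I(y,z))}\,dz ,
\end{equation}
and let $\|\mu_I\|$ be its total mass.

\begin{lem}\label{lem:mass}
We have
\[
\left(\frac{N_I(3s/16)}{N_I(s/4)}\right)^{20\eps}\le\|\mu_I\|\le1 .
\]
\end{lem}

\begin{proof}
Substitute $r=d_I(y)+zs$. The condition $z\ge\eps$ becomes $d_I(y)\le r-\eps s$, so
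\[
\|\mu_I\|=\frac{20}{s}\int_{s/5}^{s/4}\frac{N_I(r-\eps s)}{N_I(r)}\,dr .
\]
This is an average of numbers that are at most one. By Jensen's inequality,
\begin{align*}
\log\|\mu_I\|
&\ge\frac{20}{s}\int_{s/5}^{s/4}\bigl(\log N_I(r-\eps s)-\log N_I(r)\bigr)\,dr\\
&=\frac{20}{s}\left(\int_{s/5-\eps s}^{s/5}\log N_I(r)\,dr-\int_{s/4-\eps s}^{s/4}\log N_I(r)\,dr\right).
\end{align*}
The function $N_I$ is nondecreasing and $s/5-\eps s\ge3s/16$, which gives the lower bound.
\end{proof}

We now cut repeatedly until a single vertex is left. The losses in Lemma~\ref{lem:mass} telescope.

\begin{cor}\label{cor:chain}
Let $P$ be a minimal path with at most $k$ edges. There are subpaths $P=I_1\supset I_2\supset\dots\supset I_{T+1}$, the last of which is a single vertex, such that each $I_{t+1}$ is obtained from $I_t$ by a cut and $w(I_{t+1})\le\frac34w(I_t)$. Moreover, if $A_t$ is the set of admissible pairs for $I_t$ that select this cut, then
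\[
\prod_{t=1}^T\mu_{I_t}(A_t)\ge(3e^{1/4})^{-k}.
\]
\end{cor}

\begin{proof}
Suppose that $I_t$ has been defined and has at least one edge. At most two cuts remove exactly $h$ edges, and $\sum_{h\ge1}2\cdot3^{-h}=1$. So there is a cut, removing $h_t$ edges say, for which $\mu_{I_t}(A_t)\ge3^{-h_t}\|\mu_{I_t}\|>0$. Use it to define $I_{t+1}$.

Write $s_t=w(I_t)$. Since the cut is selected by some pair, $s_{t+1}\le\frac34s_t$. As $I_{t+1}\subset I_t$, it follows that $N_{I_{t+1}}(s_{t+1}/4)\le N_{I_t}(3s_t/16)$ for $t<T$. Lemma~\ref{lem:mass} then gives
\[
\prod_{t=1}^T\|\mu_{I_t}\|\ge n^{-20\eps}=e^{-k/4}.
\]
Finally, $\sum_th_t\le k$.
\end{proof}

\section{Towards the hubs}\label{sec:labels}

We prove Theorem~\ref{thm:labels} by giving every oriented path a \emph{score}, which measures how many vertices the path attracts once it has been made lighter. We show that the paths starting at a given vertex have small total score. We then show that the vertex left over in Corollary~\ref{cor:chain} divides $P$ into two paths of large score.

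Let $Q$ be a path with a specified first vertex. A \emph{splitting} of $Q$ is a way of writing $Q=Q_1Q_2\cdots Q_J$ as a concatenation of subpaths, each with at least one edge. Given a splitting, let $u_j$ be the first vertex of $Q_j$, and let $G_j$ be $G$ with the edges of $Q_1,\dots,Q_{j-1}$ deleted.

Let $\omega=(\omega_e)_{e\in E}$ be any positive weights. Write $\omega(Q_j)$ for the $\omega$-weight of $Q_j$, and $D_j(y)$ for the $\omega$-distance from $u_j$ to $y$ in $G_j$. For an integer $\ell\ge0$ and for $z>0$, call $y$ an \emph{$(\ell,z)$-witness} for $Q_j$ under $\omega$ if the following hold.
\begin{itemize}
\item[(W1)] $D_j(y)<\infty$, and every $\omega$-minimal path from $u_j$ to $y$ in $G_j$ begins with $Q_j$.
\item[(W2)] At most $e^\ell$ vertices $y'$ satisfy $D_j(y')\le D_j(y)$.
\item[(W3)] $zD_j(y)\le\omega(Q_j)\le20zD_j(y)$.
\end{itemize}
Let $Y_j(\omega,\ell,z)$ be $e^{-\ell}$ times the number of such witnesses. For fixed $\omega$, $\ell$ and $z$, this quantity depends on $Q_1,\dots,Q_j$ but not on the later pieces.

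For $\mathbf z=(z_1,\dots,z_J)$, let $X^{\mathbf z}$ be obtained from $X=(X_e)$ by multiplying the weights on $Q_j$ by $z_j$, for each $j$. Put $\ell^*=\lceil\log n\rceil$. The \emph{score} of $Q$ is
\begin{equation}\label{eq:score}
S(Q)=\sum_{Q=Q_1\cdots Q_J}\ \ \sum_{\ell^*\ge\ell_1\ge\dots\ge\ell_J\ge0}\ \ \int_{[\eps,1]^J}\ \prod_{j=1}^JY_j(X^{\mathbf z},\ell_j,z_j)\,d\mathbf z ,
\end{equation}
where the first sum runs over all splittings, into any number of pieces. A path without edges has score $1$.

\subsection{The total score of the paths leaving a vertex}

If $0<z\le1$, then $zX_e$ has density $f_e(x/z)/z$. By \eqref{A},
\begin{equation}\label{eq:change}
f_e(x/z)/z\le Kz^{-\theta}f_e(x).
\end{equation}
This is the only consequence of \eqref{A} that we need.

\begin{lem}\label{lem:total}
For every vertex $u$ and every $i\ge0$, the sum of $S(Q)$ over the paths $Q$ with first vertex $u$ and with $i$ edges has expectation at most $2^k(4K\eps^{-\theta})^i$.
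\end{lem}

\begin{proof}
We may assume $i\ge1$. Fix $J$, the lengths $h_j=|Q_j|$, which sum to $i$, and the levels $\ell_j$. For a given path $Q$ and given $\mathbf z\in[\eps,1]^J$, inequality \eqref{eq:change} bounds the density of $X^{\mathbf z}$ by that of $X$ times
\[
K^i\prod_jz_j^{-\theta h_j}\le K^i\prod_j\frac{\eps^{1-\theta h_j}}{z_j}=(K\eps^{-\theta})^i\,\eps^J\prod_j\frac1{z_j}.
\]
Here we used $\theta h_j\ge1$. The terms under consideration therefore contribute at most
\begin{equation}\label{eq:after}
(K\eps^{-\theta})^i\,\eps^J\ \E\sum_{Q_1,\dots,Q_J}\ \prod_{j=1}^J\int_0^\infty Y_j(X,\ell_j,z)\,\frac{dz}{z}.
\end{equation}

In \eqref{eq:after} all paths are examined under the same weights $X$. Fix these weights and fix $Q_1,\dots,Q_{j-1}$, which determines $D_j$. At most $e^{\ell_j}$ vertices $y$ satisfy (W2), as one sees by considering the farthest of them. For each such $y$, at most one path $Q_j$ with $h_j$ edges satisfies (W1). Given $y$ and $Q_j$, condition (W3) confines $z$ to an interval whose endpoints have ratio $20$. Thus
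\[
\sum_{Q_j}\int_0^\infty Y_j(X,\ell_j,z)\,\frac{dz}z\le\log20<3 .
\]
Summing over $Q_J,Q_{J-1},\dots,Q_1$ in this order, we find that the expectation in \eqref{eq:after} is at most $3^J$.

There are $\binom{\ell^*+J}{J}$ choices for the levels. Since $\ell^*+1\le3\log n$,
\[
\binom{\ell^*+J}{J}\eps^J\le(1-\eps)^{-\ell^*-1}\le e^{6\eps\log n}\le2^k .
\]
There are $\binom{i-1}{J-1}$ choices for the lengths, and $\sum_J\binom{i-1}{J-1}3^J\le4^i$. The lemma follows.
\end{proof}

\subsection{Dividing a minimal path into two paths of large score}

We use the following observation here and in Section~\ref{sec:random}.
\begin{itemize}
\item[($\star$)] If the weights of some edges of a minimal path $Q$ are decreased, then $Q$ and all of its subpaths remain minimal. If $Q$ was the unique minimal path between its ends, then they are unique too.
\end{itemize}
Indeed, if $\Gamma$ is another path with the same ends as $Q$, then $w(\Gamma)-w(Q)$ cannot decrease. The claims about subpaths follow from those about $Q$.

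\begin{lem}\label{lem:key}
Suppose that minimal paths are unique. If $|P_{uv}|\le k$, then $P_{uv}$ contains a vertex $x$ such that $S(P_{ux})\ge210^{-k}$ and $S(P_{vx})\ge210^{-k}$, where both paths are oriented towards $x$.
\end{lem}

\begin{proof}
Apply Corollary~\ref{cor:chain} to $P=P_{uv}$, and let $x$ be the vertex that remains. We treat $Q=P_{ux}$, and we may assume that $Q$ has an edge. The proof for $P_{vx}$ is the mirror image, with $a'$ in place of $a$.

The pieces cut off at the end nearer to $u$, in the order of their removal, form a splitting $Q=Q_1\cdots Q_J$. Relabel so that $I_j$ is the subpath from which $Q_j$ was cut, and $A_j$ is the set of pairs selecting that cut. Every factor in Corollary~\ref{cor:chain} is at most one, so we still have
\begin{equation}\label{eq:left}
\prod_{j=1}^J\mu_{I_j}(A_j)\ge(3e^{1/4})^{-k}.
\end{equation}

Take any $(y_j,z_j)\in A_j$ for $j=1,\dots,J$, and put
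\[
r_j=r_{I_j}(y_j,z_j),\qquad\ell_j=\lceil\log N_{I_j}(r_j)\rceil .
\]
We have $I_{j+1}\subset I_j$ and $r_{j+1}\le\frac14w(I_{j+1})\le\frac3{16}w(I_j)<r_j$. Hence $\ell^*\ge\ell_1\ge\dots\ge\ell_J\ge0$. We claim that
\begin{equation}\label{eq:claim}
\text{for each $j$, the vertex $y_j$ is an $(\ell_j,z_j)$-witness for $Q_j$ under $X^{\mathbf z}$.}
\end{equation}
Suppose this is true. Keep only this splitting and these witnesses in \eqref{eq:score}, and use $e^{\ell_j}\le eN_{I_j}(r_j)$. By \eqref{eq:mu} and \eqref{eq:left},
\[
S(Q)\ge\prod_{j=1}^J\sum_{y}\int\frac{\I{(y,z)\in A_j}}{e\,N_{I_j}(r_{I_j}(y,z))}\,dz
=\prod_{j=1}^J\frac{\mu_{I_j}(A_j)}{20e}\ge(60e^{5/4})^{-k}\ge210^{-k}.
\]

It remains to prove \eqref{eq:claim}. Fix $j$ and drop it from $I_j,y_j,z_j,r_j$. Use the notation of Section~\ref{sec:cut} for $I=(x_0,\dots,x_m)$. The quantities $W$, $s$ and $t_i$ refer to the original weights, while $D_j$ refers to $X^{\mathbf z}$. Then $Q_j=(x_0,\dots,x_a)$, with $a$ as in \eqref{eq:exit} and $t_a\ge s/4$. The edges of $G_j$ whose weights have been changed are those of $Q'=Q_j\cdots Q_J$, which is an initial part of $I$.

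First, the path $P_{x_ay}$ contains no vertex that precedes $x_a$ on $P$. Otherwise, by uniqueness, it would follow $P$ backwards through $x_{a-1}$. This would give $W_{x_{a-1}y}<W_{x_ay}$, contradicting the definition of $a$. So $Q_j$ followed by $P_{x_ay}$ is a path in $G_j$, and by Lemma~\ref{lem:exit},
\begin{equation}\label{eq:upper}
D_j(y)\le zt_a+W_{x_ay}\le r .
\end{equation}

Next, let $\Gamma$ be an $X^{\mathbf z}$-minimal path in $G_j$ from $x_0$ to some vertex $y'$, and let $x_i$ be its last vertex on $Q'$. By ($\star$) applied to $Q$, the path $\Gamma$ begins with $(x_0,\dots,x_i)$. The rest of $\Gamma$ uses only unchanged edges, so it has weight at least $W_{x_iy'}\ge d_I(y')$. In particular $d_I(y')\le D_j(y')$. Together with \eqref{eq:upper}, this shows that at most $N_I(r)\le e^{\ell_j}$ vertices $y'$ have $D_j(y')\le D_j(y)$. This is (W2).

Now take $y'=y$. If $i<a$, then the weight of $\Gamma$ is at least $zt_i+W_{x_iy}$. This is strictly larger than $zt_a+W_{x_ay}$, because $a$ is the smallest minimizer, and so it contradicts \eqref{eq:upper}. Hence $i\ge a$, which is (W1). It also follows that $D_j(y)\ge zt_a+d_I(y)$, and therefore
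\[
\frac{t_a}{20}\le\frac s{20}\le\frac r4\le zt_a+d_I(y)\le D_j(y)\le r\le\frac s4\le t_a .
\]
The $X^{\mathbf z}$-weight of $Q_j$ is $zt_a$, so this is (W3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
Let
\[
L(u)=\{x:\ |P_{ux}|\le k,\ S(P_{ux})\ge210^{-k}\}.
\]
The covering property is Lemma~\ref{lem:key}. Since $\eps^{-\theta}=80^\theta\Lambda_k$, Lemma~\ref{lem:total} gives
\[
\E\,\#\{x\in L(u):|P_{ux}|=i\}\le420^k\,(4K80^\theta\Lambda_k)^i\le C_1^k\Lambda_k^i
\]
for $0\le i\le k$. Summing over $i$ bounds $\E|L(u)|$.
\end{proof}

\section{Dealing with random hubs}\label{sec:random}

Theorem~\ref{thm:labels} shows that if most minimal paths have few edges, then they pass through a small set of vertices. However, this set depends on the weights.

\medskip
\noindent\textsc{An example.} Take two stars with $m$ leaves each, whose edges have exponential weights of mean $1$. Join the two sets of leaves by a perfect matching whose edges have exponential weights of mean $m^3$. With high probability, all minimal paths between the two stars use the lightest edge of the matching. The ends of this edge carry half of all minimal paths, yet a small deterministic set is unlikely to contain them. The deterministic hubs are the two centres, which lie on the shorter paths leading from the random hubs to typical vertices.
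\medskip

This suggests dividing a path at the vertex given by Theorem~\ref{thm:labels} and recursing on the shorter half. To do so we must show that a vertex chosen according to the weights cannot reach many more vertices in $j$ steps than the best deterministic vertex does. The events that different paths are minimal are dependent, so we first replace them by local events.

\subsection{Stable paths}

For a path $Q$ and positive weights $t=(t_e)_{e\in E(Q)}$, let $\rho(Q,t)$ be the probability that $Q$ is minimal when its edges have the weights $t$ and every other edge $e$ has weight $X_e$. Write $X_Q=(X_e)_{e\in E(Q)}$, so that $\p{Q\text{ is minimal}}=\E\rho(Q,X_Q)$. Fix $1\le k\le\log n$ and put
\[
R=(2K^{\theta+1})^k .
\]
Call $Q$ \emph{stable} if $\rho(Q,X_Q)\ge1/R$. This event depends only on the weights of the edges of $Q$.

\begin{lem}\label{lem:stable}
\begin{itemize}
\item[\textup{(a)}] Every subpath of a stable path is stable.
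\item[\textup{(b)}] For every path $Q$, we have $\p{Q\text{ is stable}}\le R\,\p{Q\text{ is minimal}}$.
\item[\textup{(c)}] If $|Q|=k$, then $\p{Q\text{ is minimal}}\le R\,\p{Q\text{ is minimal and stable}}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $Q'$ be a subpath of a minimal path $Q$. Then $Q'$ remains minimal under any change of the weights on $E(Q)\setminus E(Q')$. To see this, first make the decreases, using ($\star$), and then make the increases, which do not affect the weight of $Q'$. Hence $\rho(Q',X_{Q'})\ge\rho(Q,X_Q)$.

(b) This is Markov's inequality.

(c) Let $X'$ be an independent copy of $X$. Condition \eqref{B} says that $X_e/K$ is stochastically at most $\min(X_e,X'_e)$. The minimality of $Q$ is preserved when all weights are divided by $K$, and also when weights outside $Q$ are increased. So $\rho(Q,t)$ is at most the probability that $Q$ is minimal with weights $t/K$ on $Q$ and $\min(X_e,X_e')$ elsewhere. On that event $Q$ is minimal both against $X$ and against $X'$. Therefore
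\[
\rho(Q,t)\le\rho(Q,t/K)^2 .
\]
Write $\rho=\rho(Q,X_Q)$. Using \eqref{eq:change} with $z=1/K$ on each edge of $Q$, we get
\[
\E\rho\le K^{(\theta+1)k}\,\E\rho^2\le2^{-k}\,\E\rho+K^{(\theta+1)k}\,\E\bigl[\rho\,\I{\rho\ge1/R}\bigr].
\]
The last expectation is the probability that $Q$ is minimal and stable. Since $k\ge1$, the claim follows.
\end{proof}

For a probability measure $\pi$ on $V$, a deterministic set $H\subseteq V$ and $j\ge0$, define
\begin{align*}
M_j(\pi,H)&=\max_{y\in V}\ \sum_v\pi(v)\,\p{|P_{yv}|=j,\ P_{yv}\text{ avoids }H},\\
B_j(x,\pi,H)&=\sum_v\pi(v)\,\I{|P_{xv}|=j,\ P_{xv}\text{ avoids }H\text{ and is stable}}.
\end{align*}
We write $\|Z\|_p=(\E|Z|^p)^{1/p}$.

\begin{lem}\label{lem:moment}
For every vertex $x$ and every integer $p\ge1$,
\[
\|B_j(x,\pi,H)\|_p\le R\Bigl(M_j(\pi,H)+p\sum_{i<j}M_i(\pi,H)\Bigr).
\]
\end{lem}

\begin{proof}
Expand the $p$-th power as a sum over $v_1,\dots,v_p$, and consider a term that does not vanish. The paths $P_{xv_1},\dots,P_{xv_p}$ lie in a tree rooted at $x$. Let $Q_1=P_{xv_1}$. For $m\ge2$, let $Q_m$ be the part of $P_{xv_m}$ that starts at its last vertex in $\bigcup_{l<m}P_{xv_l}$; this may be a single vertex. The paths $Q_1,\dots,Q_p$ are edge-disjoint and avoid $H$, and $Q_m$ ends at $v_m$. By Lemma~\ref{lem:stable}(a) they are all stable.

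Since edge-disjoint paths are stable independently, it follows that
\[
\E B_j(x,\pi,H)^p\le\sum_{Q_1,\dots,Q_p}\ \prod_{m=1}^p\pi(v_m)\,\p{Q_m\text{ is stable}},
\]
where the sum runs over all sequences of paths that can arise in this way.

Fix $Q_1,\dots,Q_{m-1}$. If $|Q_m|=i$, then $Q_m$ starts at depth $j-i$ in the tree formed by the earlier paths. There is one possible starting vertex if $i=j$, and there are at most $p$ if $i<j$. By Lemma~\ref{lem:stable}(b), the sum of the $m$-th factor over the paths with a given starting vertex and $i$ edges is at most $RM_i(\pi,H)$. Summing over $Q_p,Q_{p-1},\dots,Q_1$ in this order completes the proof.
\end{proof}

\subsection{Halving the number of edges}

\begin{prop}\label{prop:half}
For $1\le k\le\log n$, all probability measures $\pi,\pi'$ on $V$ and all $H\subseteq V$,
\[
\sum_{u,v}\pi(u)\pi'(v)\,\p{|P_{uv}|=k,\ P_{uv}\text{ avoids }H}
\le C_2^k\sum_{0\le j\le k/2}\Lambda_k^{k-j}\bigl(M_j(\pi,H)+M_j(\pi',H)\bigr).
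\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:stable}(c), at the cost of a factor $R$ we may count only the pairs for which $P_{uv}$ is also stable. Such a path contains a vertex $x\in L(u)\cap L(v)$. One of $P_{xu}$ and $P_{xv}$ has $j\le k/2$ edges, and this half is stable and avoids $H$. By symmetry it suffices to bound the contribution of the case $|P_{xv}|=j$. For a given $j$ this contribution is at most
\[
\E\Bigl[Z\max_xB_j(x,\pi',H)\Bigr],
\qquad\text{where}\quad
Z=\sum_u\pi(u)\,\#\{x\in L(u):|P_{ux}|=k-j\}.
\]

Let $p=\lceil(\log n)/k\rceil+1$ and $q=p/(p-1)$. Then $n^{1/p}\le e^k$ and $p\le3\Lambda_k$. Since $Z\le n$, Theorem~\ref{thm:labels} gives
\[
\|Z\|_q\le n^{1/p}(\E Z)^{1/q}\le e^kC_1^k\Lambda_k^{k-j}.
\]
By Lemma~\ref{lem:moment},
\[
\Bigl\|\max_xB_j(x,\pi',H)\Bigr\|_p\le n^{1/p}\max_x\|B_j(x,\pi',H)\|_p\le3e^kR\sum_{i\le j}\Lambda_k^{j-i}M_i(\pi',H).
\]
By H\"older's inequality, the contribution is at most $3e^{2k}C_1^kR\sum_{i\le j}\Lambda_k^{k-i}M_i(\pi',H)$. Summing over the at most $k$ values of $j$ proves the proposition.
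\end{proof}

In the two remaining proofs we use that $(k/j)^j\le e^k$, so that
\begin{equation}\label{eq:compare}
\Lambda_j^{\,j}\le e^{\theta k}\Lambda_k^{\,j}\qquad\text{for }1\le j\le k\le\log n .
\end{equation}
Also, writing $\kappa=k/\log n$, we have
\begin{equation}\label{eq:small}
(C\Lambda_k)^k=n^{\kappa\log(C\kappa^{-\theta})},
\end{equation}
and the exponent tends to zero with $\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Let $m_j=\E\,\#\{v:|P_{uv}|=j\}$, which does not depend on $u$. Take $H=\emptyset$ and let $\pi=\pi'$ be uniform, so that $M_j(\pi,H)=m_j/n$. Proposition~\ref{prop:half} becomes
\[
m_k\le2C_2^k\sum_{0\le j\le k/2}\Lambda_k^{k-j}m_j,\qquad m_0=1 .
\]
Put $C_3=(2e^\theta C_2)^2$. We show by induction that $m_k\le(C_3\Lambda_k)^k$. The induction hypothesis and \eqref{eq:compare} give $m_j\le C_3^{k/2}e^{\theta k}\Lambda_k^j$ for all $0\le j\le k/2$. Hence
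\[
m_k\le2k\bigl(e^\theta C_2\sqrt{C_3}\,\Lambda_k\bigr)^k\le(C_3\Lambda_k)^k .
\]
Using \eqref{eq:compare} again, $\sum_{j\le k}m_j\le(k+1)(e^\theta C_3\Lambda_k)^k$, which proves the first assertion. The second follows from \eqref{eq:small} with $k=\lfloor c\log n\rfloor$ and $c$ small. (If $c\log n<1$, the probability in question is $1/n$.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a probability measure $\pi$ on $V$, let
\[
F_k(u,\pi,H)=\sum_v\pi(v)\,\p{|P_{uv}|\le k,\ P_{uv}\text{ avoids }H}.
\]
This quantity can only decrease when $H$ is enlarged.

Let $1\le k\le\log n$ and $j=\lfloor k/2\rfloor$. Sum Proposition~\ref{prop:half} over the lengths $1,\dots,k$, using \eqref{eq:compare}, and note that paths without edges contribute at most $M_0(\pi',H)$. This gives
\begin{equation}\label{eq:half}
\sum_u\pi(u)F_k(u,\pi',H)\le a_k\Bigl(\max_yF_j(y,\pi,H)+\max_yF_j(y,\pi',H)\Bigr),
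\qquad a_k=(C_4\Lambda_k)^k .
\end{equation}

Put $b_0=1$ and $b_k=(C\Lambda_k)^{4k}$, where $C^2\ge48e^{4\theta}C_4$. We prove the following statement by induction on $0\le k\le\log n$.
\begin{quote}
For every probability measure $\pi'$ on $V$ and every $\eta>0$, there is a set $H$ with $|H|\le b_k/\eta$ and $\max_uF_k(u,\pi',H)\le\eta$.
\end{quote}
For $k=0$ take $H=\{x:\pi'(x)>\eta\}$.

For $k\ge1$ we build $H$ in rounds, starting from the empty set. Call $u$ \emph{bad} if $F_k(u,\pi',H)>\eta$. As long as there are bad vertices, let $\pi$ be uniform on them. Apply the induction hypothesis for $j=\lfloor k/2\rfloor$, with $\eta/(4a_k)$ in place of $\eta$, once to $\pi$ and once to $\pi'$. Add the two resulting sets to $H$. This adds at most $8a_kb_j/\eta$ vertices.

By \eqref{eq:half}, the $\pi$-average of $F_k(\,\cdot\,,\pi',H)$ is now at most $\eta/2$. So fewer than half of the bad vertices remain bad, and no new vertex becomes bad. The process therefore stops after at most $\log_2n+1\le3\log n$ rounds. We have $\log n\le k\Lambda_k\le(2\Lambda_k)^k$, and \eqref{eq:compare} gives $b_j\le e^{4\theta k}(C\Lambda_k)^{2k}$. Thus
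\[
\eta|H|\le24\,a_kb_j\log n\le\bigl(48e^{4\theta}C_4C^2\Lambda_k^4\bigr)^k\le b_k ,
\]
which completes the induction.

Taking $\pi'$ uniform gives the second assertion of the theorem. For the first, take $\eta=n^{-\delta/2}$ and $k=\lfloor c\log n\rfloor$. By \eqref{eq:small}, we have $b_k\le n^{\delta/2}$ when $c$ is small enough in terms of $\delta$, $\theta$ and $K$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that on any graph, minimum-weight paths between typical vertices have at least of order $\log n$ edges unless they pass through a small deterministic set. The argument uses no symmetry, expansion or branching process. It relies on the triangle inequality and on the small cost of making a short path lighter. No matching upper bound holds for all graphs, as a cycle shows. Nor do hubs force the paths to be short, as two complete graphs glued at a vertex show.

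The bounds have the right form. On $K_n$ with exponential weights, the expected number of vertices at depth $k$ in a shortest path tree is the $k$-th elementary symmetric function of $1,\frac12,\dots,\frac1{n-1}$. For $k\le\frac12\log n$ one can greedily form $k$ disjoint groups of these numbers, each with sum at least $(\log n)/(2k)$. The expectation is then at least $((\log n)/(2k))^k$, so Theorem~\ref{thm:trans} is optimal up to the constant $C$. In Theorem~\ref{thm:main}, the size of $H$ must be allowed to grow exponentially with $k$. Indeed, attach equally many leaves to each vertex of $K_m$. The hopcount is then $(1+o(1))\log m$, while every vertex has load $O((\log m)/m)$.

Some condition such as \eqref{A} on the small weights is necessary. If the weights on $K_n$ lie in $(1,2)$, then every edge is a minimal path. The hopcount on $K_n$ can also be tight for unbounded weights whose lower tail at zero is thinner than any power \cite{bhh3}. Condition \eqref{B} was used only to make the hubs deterministic.

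Our constants are far from optimal, and two questions remain. First, can the bound on $|H|$ be made independent of $n$, say $(C/\eta)^{Ck}$? This would show that a tight hopcount always comes from a bounded number of hubs, whereas Theorem~\ref{thm:main} gives a polylogarithmic number. Second, is the complete graph asymptotically extremal among vertex-transitive graphs with exponential weights? In particular, does the longest minimum-weight path of every such graph have at least $(\alpha^\star-o(1))\log n$ edges with high probability?

\begin{thebibliography}{99}\small

\bibitem{abl} L.~Addario-Berry, N.~Broutin and G.~Lugosi. The longest minimum-weight path in a complete graph. \emph{Combin. Probab. Comput.} 19 (2010), 1--19.

\bibitem{an} M.~Aizenman and C.~M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Statist. Phys.} 36 (1984), 107--143.

\bibitem{bha} S.~Bhamidi. First passage percolation on locally treelike networks. I. Dense random graphs. \emph{J. Math. Phys.} 49 (2008), 125218.

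\bibitem{bh} S.~Bhamidi and R.~van der Hofstad. Weak disorder asymptotics in the stochastic mean-field model of distance. \emph{Ann. Appl. Probab.} 22 (2012), 29--69.

\bibitem{bhh1} S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra. First passage percolation on random graphs with finite mean degrees. \emph{Ann. Appl. Probab.} 20 (2010), 1907--1965.

\bibitem{bhh2} S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra. Extreme value theory, Poisson--Dirichlet distributions, and first passage percolation on random networks. \emph{Adv. in Appl. Probab.} 42 (2010), 706--738.

\bibitem{bhh3} S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra. Weak disorder in the stochastic mean-field model of distance II. \emph{Bernoulli} 19 (2013), 363--386.

\bibitem{bhh4} S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra. Universality for first passage percolation on sparse random graphs. \emph{Ann. Probab.} 45 (2017), 2568--2630.

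\bibitem{bra} L.~A. Braunstein, S.~V. Buldyrev, R.~Cohen, S.~Havlin and H.~E. Stanley. Optimal paths in disordered complex networks. \emph{Phys. Rev. Lett.} 91 (2003), 168701.

\bibitem{ckr} G.~Calinescu, H.~Karloff and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.} 34 (2005), 358--372.

\bibitem{chkz} E.~Cohen, E.~Halperin, H.~Kaplan and U.~Zwick. Reachability and distance queries via 2-hop labels. \emph{SIAM J. Comput.} 32 (2003), 1338--1355.

\bibitem{dev} L.~Devroye. Branching processes in the analysis of the heights of trees. \emph{Acta Inform.} 24 (1987), 277--298.

\bibitem{ddf} L.~Devroye, V.~Dujmovi\'c, A.~Frieze, A.~Mehrabian, P.~Morin and B.~Reed. Notes on growing a tree in a graph. \emph{Random Structures Algorithms} 55 (2019), 290--312.

\bibitem{dk} P.~S. Dey and D.~Kim. Mean-field fluctuations for first-passage percolation with symmetric kernels. arXiv:2611.17234, 2026.

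\bibitem{frt} J.~Fakcharoenphol, S.~Rao and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. System Sci.} 69 (2004), 485--497.

\bibitem{jan} S.~Janson. One, two and three times $\log n/n$ for paths in a complete graph with random weights. \emph{Combin. Probab. Comput.} 8 (1999), 347--361.

\bibitem{kk} I.~Kolossv\'ary and J.~Komj\'athy. First passage percolation on inhomogeneous random graphs. \emph{Adv. in Appl. Probab.} 47 (2015), 589--610.

\bibitem{kuv} A.~Kosowski, P.~Uzna\'nski and L.~Viennot. Hardness of exact distance queries in sparse graphs through hub labeling. arXiv:1902.07055, 2019.

\bibitem{mn} M.~Mendel and A.~Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.} 9 (2007), 253--275.

\bibitem{pit} B.~Pittel. Note on the heights of random recursive trees and random $m$-ary search trees. \emph{Random Structures Algorithms} 5 (1994), 337--347.

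\end{thebibliography}

\end{document}
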